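\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{The slowest nonergodic geodesics from a slit torus cover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We determine how slowly a nonergodic Teichm\"uller geodesic can diverge in moduli space when it starts at a cyclic cover of the torus along a Diophantine slit. The nonergodic directions whose distance from the starting point is eventually bounded by a nondecreasing function $R(t)$ form a set of Hausdorff dimension $1/2$ if $\int e^{-2R(t)}dt$ converges, and there are none if it diverges. The power rates obtained by Cheung are thereby replaced by the optimal rate, which is about $\frac12\log t$. An integral test is proved for a much larger class of slits, and it is shown to fail for every slit outside this class.
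\end{abstract}

\section{Introduction}
Fix $g\geq2$ and give the moduli space $\cM_g$ the Teichm\"uller metric $\tau$, normalised as in \cite{Ch2} to be the logarithm of the least dilatation. A Teichm\"uller geodesic is called \textit{nonergodic} if its vertical foliation is not uniquely ergodic. Masur \cite{Ma92} showed that such a geodesic diverges in $\cM_g$. Cheung \cite{Ch2}, answering a question of McMullen, showed that it can do so at a sublinear rate. Our purpose is to find the slowest possible rate on the surfaces that he considered.

Take $g$ copies of the torus $\bbR^2/\bbZ^2$, cut each along the same embedded segment with holonomy $\xi=(x_0,y_0)$, and glue them cyclically. The result is a translation surface $X$ of genus $g$. For $\theta\in S^1$ let $g_t^\theta$ be the linear map that multiplies $\theta$ by $e^{-t/2}$ and $\theta^\perp$ by $e^{t/2}$. Then $X_t^\theta=g_t^\theta X$ is a unit speed geodesic. For a function $R$ put
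$$\NE(R)=\{\theta\text{ nonergodic}:\ \tau(X,X_t^\theta)\leq R(t)\text{ for all large }t\}.$$
Write $\|\cdot\|$ for the distance to $\bbZ$ or to $\bbZ^2$. The main theorem of \cite{Ch2} assumes that
\begin{equation}\label{DIO}
\|mx_0+ny_0\|>c_0\max(|m|,|n|)^{-d_0}\quad\text{for all }(m,n)\in\bbZ^2\setminus\{0\}.
\end{equation}
It says that $\NE(t^{1-1/e_0})$ has Hausdorff dimension $1/2$ for every $e_0>\max(d_0,2)$. All of these rates exceed $\sqrt t$.

We shall assume only that
\begin{equation}\label{WEAK}
\text{for every }\eps>0,\qquad \|q\xi\|\geq\exp(-q^\eps)\quad\text{for all large integers }q.
\end{equation}
This is equivalent to $h(t)/\log t\to\infty$, where
$$h(t)=\log\min\{q\geq2:\|q\xi\|\leq e^{-t}\}.$$

\begin{Thm}\label{Thm1}
Suppose $\xi$ satisfies (\ref{WEAK}) and $R$ is nondecreasing. If
\begin{equation}\label{TEST}
\int_1^\infty\left(e^{-2R(t)}+\frac{e^{-R(t)}}{h(t)}\right)dt
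\end{equation}
converges then $\NE(R)$ has Hausdorff dimension $1/2$. If it diverges then $\NE(R)$ is empty.
\end{Thm}

Under (\ref{DIO}) the function $h$ grows at least linearly, so (\ref{TEST}) converges if and only if $\int e^{-2R}$ does. On each of Cheung's surfaces, therefore, the set
$$\NE\left(\tfrac12\log t+c\log\log t\right)$$
has dimension $1/2$ for $c>1/2$ and is empty for $c\leq1/2$. In particular, the sublinear rate $r_+(\theta)=\limsup\log\tau(X,X_t^\theta)/\log t$ of \cite{Ch2} vanishes on a set of nonergodic directions of dimension $1/2$. The directions we construct are not even ergodic for area.

The hypothesis (\ref{WEAK}) cannot be weakened. Indeed, (\ref{TEST}) converges for $R=2\log t$ whatever $\xi$ is, while we have

\begin{Thm}\label{Thm2}
If $\xi$ does not satisfy (\ref{WEAK}), then $\NE(C\log t)$ has Hausdorff dimension less than $1/2$ for every $C>0$.
\end{Thm}

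We do not determine the slowest rate for these remaining slits.

The closest earlier result is due to Chaika and Trevi\~no \cite{CT}. They constructed a nonergodic geodesic in genus two with $\limsup\tau/\log t\leq1$ in our normalisation. The constant $1$ is that of Masur's logarithm law for typical directions \cite{Ma93}. Theorem~\ref{Thm1} halves it, on a prescribed surface of any genus and for a set of directions of maximal dimension. Criteria for unique ergodicity in terms of flat lengths were given by Cheung and Eskin \cite{CE} and by Trevi\~no \cite{Tr}, and the divergent case of Theorem~\ref{Thm1} is deduced from the latter. (A remark in \cite{Ch2} announces that $r_+\leq1/2$ forces unique ergodicity. This is not correct as stated, and the theorem proved in \cite{CE} has a stronger hypothesis.) Without a restriction on the rate, the dimension of the set of nonergodic directions for $g=2$ is studied in \cite{Ch1,CHM,We1}. For almost every surface in $\mathcal H(1,1)$, Wei \cite{We2} obtains dimension $1/2$ and, separately, arbitrarily slowly divergent geodesics.

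Like Cheung, we build a tree of slits and apply the nonergodicity criterion of Masur and Smillie \cite{MS}. The new difficulty is that the slope of each slit must have a long run of controlled partial quotients. To arrange this we must control the distribution of the slopes down to scale $1/N$, although a slit has only about $N$ children. We do so in \S\ref{S:Equi} by averaging over several generations. The scheme consists of a closing lemma, a gain of dimension and an $L^2$ estimate, and is modelled on \cite{BFLM,LM}. Combining projection estimates by submodularity is an idea found in \cite{BH}. In \S\ref{S:NE} we also use a Margulis function \cite{EM}, and a device from \cite{BV} for bounding dimension from below.

\section{Distance in moduli space and short vectors}\label{S:Short}
Here we express the distance in terms of lengths of vectors and settle the divergent case of Theorem~\ref{Thm1}. We write $A\lesssim B$ for $A=O(B)$, and $A\asymp B$ if also $B\lesssim A$. The determinant of two vectors is denoted by $x\times y$.

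Let $W=\xi+\bbZ^2$ and let $Z$ be the set of primitive vectors of $\bbZ^2$. Fix $\theta$ and write $g_t=g_t^\theta$ and $\tau(t)=\tau(X,X_t^\theta)$. Let $\ell_Z(t)$ and $\ell_W(t)$ be the lengths of the shortest vectors of $g_tZ$ and $g_tW$, and let $\ell=\min(\ell_Z,\ell_W)$. We have $\ell_Z^2\leq2/\sqrt3$. Since
$$|g_tx|^2=e^{-t}|x\cdot\theta|^2+e^t|x\times\theta|^2\geq2|x\cdot\theta||x\times\theta|,$$
the logarithms of these three functions are $\frac12$-Lipschitz. Moreover, if $|g_tx|\leq1$ on an interval $J$, then
\begin{equation}\label{I:Mid}
|g_tx|^2\leq2e^{-|J|/2}\quad\text{at the midpoint of }J.
\end{equation}
Every essential closed curve on $X_t^\theta$ has flat length at least $\ell(t)$. Trevi\~no's criterion \cite[Theorem~3]{Tr} states that the foliation is uniquely ergodic if the square of the flat systole is not integrable. Hence
\begin{equation}\label{I:Tr}
\theta\text{ nonergodic}\quad\Rightarrow\quad\int_0^\infty\ell(t)^2dt<\infty.
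\end{equation}

An upper bound of the following type is also used in \cite{CT}.

\begin{Prop}\label{P:Dist}
$e^{\tau(t)}\asymp\ell_Z(t)^{-2}+\log^+(1/\ell_W(t))$, with constants depending only on $X$.
\end{Prop}
\begin{proof}
After a similarity, the torus covered by $X_t^\theta$ has lattice generated by $(1,0)$ and some $(x,H)$, where $H=\ell_Z^{-2}\geq\sqrt3/2$. The two branch values are at distance $\delta=\ell_W/\ell_Z$. It suffices to show that $e^\tau\asymp H+\log^+(1/\delta)$.

Apply a map $(x,y)\mapsto(x,\eta(y))$, where $\eta'=1$ within distance $1$ of the heights of the branch values and $\eta'=1/H$ elsewhere. The new torus has height between $\sqrt3/2$ and $5$. If $\delta<1/10$, follow this by a radial power map on the annulus $\delta\leq|z|\leq1/4$ about one branch value, extended by a similarity inside and the identity outside, which moves the other branch value to distance $1/10$. The second map is supported where the first is conformal. So the composition has dilatation $O(H+\log^+(1/\delta))$. The resulting twice marked tori lie in a compact family, and hence so do their covers in $\cM_g$. Lifting the map gives the upper bound.

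Essential annuli in $X$ have bounded modulus, so those in $X_t^\theta$ have modulus $O(e^\tau)$. The torus contains a horizontal cylinder of modulus $H/2$ that misses the branch values. It lifts to an essential annulus of modulus at least $H/2g$. If $\delta<1/4$, the annulus $\delta<|z|<1/2$ lifts to $g$ isomorphic annuli. These are essential, because the preimage of the disk $|z|<1/2$ is connected with $g\geq2$ boundary curves, and each component of its complement has positive genus. This gives the lower bound.
\end{proof}

\begin{Lem}\label{L:Liou}
If $T$ is large and $0\leq t\leq T$ then $\ell_W(t)\geq\frac12e^{-h(2T)}\ell_Z(t)$.
\end{Lem}
\begin{proof}
Let $q=e^{h(2T)}$ and $w\in W$. Then $qw=x+x'$ with $x\in\bbZ^2$ and $|x'|\leq e^{-2T}$, and $x\neq0$ because $|qw|\geq\|\xi\|$. Since $|g_tx'|\leq e^{-3T/2}\leq\ell_Z(t)/2$, we get $q|g_tw|\geq\ell_Z(t)/2$.
\end{proof}

\begin{Prop}\label{P:Empty}
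If (\ref{WEAK}) holds and (\ref{TEST}) diverges then $\NE(R)=\emptyset$.
\end{Prop}
\begin{proof}
Suppose $\tau(t)\leq R(t)$ for large $t$. Let $T$ run over large powers of $2$, and put $M=e^{R(T)}$ and $H=\min(M,h(2T))$. The part of (\ref{TEST}) over $[2T,4T]$ is at most $4T/(MH)$, so $\sum_TT/(MH)=\infty$. The terms with $M>T^2$ or $H>T^{2/3}$ have a finite sum, and we discard them.

For the remaining $T$ we have $\log M\lesssim h(2T)$. Proposition~\ref{P:Dist} and Lemma~\ref{L:Liou} then give $\ell_Z^2\gtrsim1/M$ and $\log^+(1/\ell_W)\lesssim H$ on $[T/2,T]$. Suppose $\ell_W<\ell_Z/2$ on a subinterval $J$. The vector of $W$ realising $\ell_W$ is then unique at each time, hence constant on $J$, and (\ref{I:Mid}) gives $|J|\lesssim H$. Thus for some constant $C$ every subinterval of length $CH$ contains a time at which $\ell^2\gtrsim1/M$. It follows that $\int_{T/2}^T\ell^2\gtrsim T/(MH)$. By (\ref{I:Tr}), $\theta$ is uniquely ergodic.
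\end{proof}

We recall the criterion of Masur and Smillie in the form we need; compare \cite[Lemma~2.4]{Ch2}.

\begin{Lem}\label{L:SumX}
Let $w_n\in\xi+g\bbZ^2$ and $v_n\in Z$ satisfy $w_{n+1}=w_n+gv_{n+1}$. Suppose the numbers $|v_{n+1}\times w_n|$ lie in $(0,1)$ and are summable, and $w_n/|w_n|\to\theta$. Then the flow on $X$ in the direction $\theta$ is not ergodic for area.
\end{Lem}
\begin{proof}
The segments $w_n$ and $w_{n+1}$ joining the branch values are embedded. They cross the same cylinder, which has direction $v_{n+1}$ and area $|v_{n+1}\times w_n|$. Each is homologous modulo $g$ to the original slit, so its preimage cuts $X$ into $g$ slit tori. The two partitions agree, up to labelling, over the complement of the cylinder. We can therefore choose one slit torus for each $n$ so that the indicator functions converge in $L^1$. The $n$th function has zero distributional derivative in the direction $w_n$. So the limit is the indicator of a set of area $1$ that is invariant in the direction $\theta$.
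\end{proof}

\section{A tree of slits}\label{S:Tree}
From here to the end of \S\ref{S:NE} we assume that (\ref{WEAK}) holds and (\ref{TEST}) converges. We define a tree and show in Proposition~\ref{P:Path} that its infinite paths give directions in $\NE(R)$.

\subsection{Choice of parameters}
\begin{Lem}\label{L:Par}
There are nondecreasing sequences $K_n,L_n,S_n\to\infty$ with $S_{n+1}=S_n+L_n$ such that
\begin{enumerate}
\item[(i)] $K_{n+1}/K_n$, $L_{n+1}/L_n$ and $S_{n+1}/S_n$ tend to $1$,
\item[(ii)] $\sum1/K_n<\infty$, $\log K_n=o(L_n)$ and $L_n=o(K_n)$,
\item[(iii)] $K_n=o(e^{R(S_n)})$ and $L_n=o(h(S_n/3))$.
\end{enumerate}
\end{Lem}
\begin{proof}
Call a positive function $f$ on $[1,\infty)$ regular if $f$ is nondecreasing and $f/t^2$ is nonincreasing. For nondecreasing $f>0$, the function $\tilde f(t)=\inf_{1\leq s\leq t}(t/s)^2f(s)$ is regular and at most $f$. If $f/\log t\to\infty$ then $\tilde f/\log t\to\infty$. We also have $1/\tilde f(2^k)\leq4\sum_{j\leq k}4^{j-k}/f(2^j)$. Summing over $k$ shows that, for nondecreasing $f_1>0$, convergence of $\int1/(ff_1)$ implies that of $\int1/(\tilde ff_1)$.

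Put $M=\widetilde{e^R}$ and $H=\min(\tilde h,t^{2/3})$. Then $M^{-2}+(MH)^{-1}$ is integrable and $H/\log t\to\infty$. If $\psi$ is positive, concave and increasing on $[0,\infty)$, then $f/\psi(f)$ is regular whenever $f$ is. Letting $\psi$ tend to infinity slowly enough, we obtain a regular $K=o(M)$ with $K^{-2}+(KH)^{-1}$ integrable. In particular $\sqrt t\lesssim K\lesssim t^2$. In the same way we obtain a regular $L=o(\min(K,H))$ with $1/(KL)$ integrable and $L/\log t\to\infty$. Set $S_1=1$, $K_n=K(S_n)$ and $L_n=L(S_n)$. Then (i) holds because $L=o(t)$. For the rest, note that $\sum1/K_n\lesssim\int1/(KL)$ and $H(t)\leq9h(t/3)$.
\end{proof}

Put $N_n=e^{L_n}$. The index $n$ is called the \textit{level} and is always large. We usually omit it, and mark objects of the next level by a prime. Implied constants depend only on $g$ unless otherwise stated. We write $A\lessapprox B$ if $A\leq N^{o(1)}B$, uniformly as $n\to\infty$. Thus $K\lessapprox1$, $L\lessapprox1$ and $N'=N^{1+o(1)}$.

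\subsection{Nodes, states and branches}
A \textit{node} is a pair $(w,v)\in(\xi+g\bbZ^2)\times Z$ with $r:=1/(v\times w)\in[K,2K]$. There are unique $u\in Z$ and $\phi\in[0,1)$ with $v\times u=1$ and $rw=u-\phi v$. We call $z=(\phi,r)\in\bbR/\bbZ\times[K,2K]$ the \textit{state} of the node. The same information is carried by the vector
$$p=(u\times w,\,v\times w)=(\phi/r,\,1/r).$$

A \textit{branch} is a coprime pair $(c,d)$ with $N\leq c\leq2N$ and $y:=c\phi+d>0$. Complete it to $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\bbZ)$, and put
\begin{equation}\label{E:Child}
v'=dv+cu=yv+crw,\qquad w'=w+gv'.
\end{equation}
Using $u'=bv+au$ we find $p'=\gamma p-(g,0)$. In other words,
\begin{equation}\label{E:Map}
\phi'=\phi_\gamma(z):=\frac ac-\frac{gr+1/c}{y},\qquad r'=\frac ry.
\end{equation}
A different completion changes $\phi'$ by an integer.

\begin{Def}
A number $\phi$, or a state or node with this coordinate, is \textit{good} if $q\|q\phi\|\geq1/K$ for $1\leq q\leq\sqrt N$, and \textit{bad} otherwise. The \textit{children} of a good node are the pairs (\ref{E:Child}) for which $r'\in[K',2K']$ and
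\begin{equation}\label{I:Zar}
q\|qd/c\|\geq1/(A_0K)\quad\text{for }1\leq q<c.
\end{equation}
Here $A_0$ is an absolute constant fixed in Lemma~\ref{L:Kids}. A bad node has no children.
\end{Def}

The set $E\subset\bbR/\bbZ$ of bad numbers is a finite union of intervals, of total length $O(L/K)=o(1)$. The condition on $r'$ says that $y$ lies in a certain subinterval of $[1/3,2]$ of length at least $1/3$.

For an interval $J$ let $\Gamma(\phi,J)$ be the set of branches with $c\phi+d\in J$. Divide $[0,1)$ into $\lceil100N\rceil$ equal intervals, and call their products with $[K,2K]$ \textit{boxes}. In each box $\Sigma$ that contains a good state choose one, with coordinate $\phi_\Sigma$, and put $\Gamma_\Sigma=\Gamma(\phi_\Sigma,[1/4,3])$. This set has at most $4N$ elements, and it contains every branch leading to a child of a node with state in $\Sigma$. For $\gamma\in\Gamma_\Sigma$ we have $1/5\leq y\leq4$ throughout $\Sigma$. We fix a completion and regard $\phi_\gamma$ as a real valued function on $\Sigma$.

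\subsection{Counting branches}
\begin{Lem}\label{L:Count}
Let $\phi_0$ be good and let $\Sigma$ be a box containing a good state.
\begin{enumerate}
\item[(a)] If $J\subset[1/4,3]$ then $\#\Gamma(\phi_0,J)=6\pi^{-2}|J|N+O(N^{1/2+o(1)})$.
\item[(b)] An arc of $\bbR/\bbZ$ of length $1/N$ contains $a/c$ for $\lessapprox1$ branches in $\Gamma_\Sigma$.
\item[(c)] If $z\in\Sigma$ and $\psi\geq0$ is a function on $\bbR/\bbZ$ of total variation $V$, then
$$\frac1N\sum_{\gamma\in\Gamma_\Sigma}\psi(\phi_\gamma(z))\leq4\int\psi+VN^{-1/12+o(1)}.$$
\end{enumerate}
\end{Lem}
\begin{proof}
Take consecutive convergents of $\phi_0$ with denominators $q\leq\sqrt N<\tilde q$. Since $\phi_0$ is good, they exist and $\tilde q\leq K\sqrt N$. They give a basis $e_k=(q_k,l_k)$, $k=1,2$, of $\bbZ^2$ with $e_1\times e_2=1$, $|q_k|\lessapprox\sqrt N$ and $|q_k\phi_0+l_k|\leq1/\sqrt N$. Write $(c,d)=ie_1+je_2$. Then $\Gamma(\phi_0,J)$ corresponds to the primitive points $(i,j)$ of a parallelogram of area $|J|N$. On it we have $\max(|i|,|j|)=N^{1/2+o(1)}$. The upper bound here follows from
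$$(c,d)\times e_k=c(q_k\phi_0+l_k)-q_k(c\phi_0+d),$$
and the lower bound from $c\geq N$. M\"obius inversion now gives (a).

For (b) and (c) take $\phi_0=\phi_\Sigma$. By symmetry it suffices to treat the branches with $|i|\leq|j|$. Write $(a,b)=i^*e_1+j^*e_2$, so that $i^*j-j^*i=1$. Then $a/c-j^*/j=q_1/(jc)$. If $\bar\imath$ denotes the inverse of $i$ modulo $j$, this gives
$$a/c\equiv-\bar\imath/j+O(N^{-1+o(1)})\pmod1.$$
Distinct fractions with denominators $\lessapprox\sqrt N$ are $\gtrapprox1/N$ apart, and each arises from $O(1)$ pairs $(i,j)$. This proves (b).

For fixed $j$ the index $i$ runs over the integers prime to $j$ in an interval of length at most $2|j|$. Over any such interval, Weil's bound for Kloosterman sums and completion \cite[Chapters~11 and~12]{IK} give
$$\Big|\sum_ie(k\bar\imath/j)\Big|\leq\gcd(k,j)^{1/2}|j|^{1/2+o(1)},\qquad e(x):=\exp(2\pi\sqrt{-1}\,x).$$
Now $\phi_\gamma(z)\equiv-\bar\imath/j-gr/y+O(N^{-1+o(1)})$, and $gr/y$ is monotone in $i$ with variation $O(K)$. Summing by parts in $i$ and then summing over $j$, we get $|\sum_\gamma e(k\phi_\gamma(z))|\lessapprox k^{3/2}N^{3/4}$ for $k\geq1$. The Erd\H os--Tur\'an inequality with $k\leq N^{1/12}$ and Koksma's inequality give (c).
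\end{proof}

Let $I(w,v)$ be the closed arc of directions of nonnegative combinations of $v$ and $w$. By (\ref{E:Child}), it contains the arcs of all children of $(w,v)$. We parametrise it by the number $\vartheta$ for which the direction is that of $u-\vartheta v$.

\begin{Lem}\label{L:Kids}
If $A_0$ is large enough, a good node has at least $N/10$ children. Their arcs are at least $1/(5N^2)$ apart in the coordinate $\vartheta$.
\end{Lem}
\begin{proof}
The arc of a child has an endpoint at $-d/c$ and has length $y/(c(1+grc))=O(1/(KN^2))$. Distinct fractions $d/c$ are at least $1/(4N^2)$ apart. This proves the second statement.

By Lemma~\ref{L:Count}(a), at least $N/5$ branches have $r'\in[K',2K']$. They satisfy $|\phi+d/c|\leq2/N$. If such a branch violates (\ref{I:Zar}), there is a reduced fraction $l/q$ with $q<c$ and
$$\frac1{cq}\leq\Big|\frac lq+\frac dc\Big|<\frac1{A_0Kq^2}.$$
Thus $q\leq2N/(A_0K)$. Assuming $A_0\geq2$, we also have $q^2>N/(4K)$, since otherwise $|\phi-l/q|<1/(Kq^2)$ and $\phi$ would be bad. In particular $|\phi-l/q|\leq4/N$. There are $O(1+Q^2/N)$ such fractions with $Q\leq q<2Q$, and each accounts for $O(N^2/(A_0KQ^2))$ branches. The sum over dyadic $Q$ is $O(N/A_0+NL/(A_0K))$. This is less than $N/10$ for a suitable $A_0$.
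\end{proof}

The next lemma says that the level lines of the functions $\phi_\gamma$ through a point have well spaced slopes.

\begin{Lem}\label{L:Trans}
Fix $z\in\Sigma$ and put $x_\gamma=(c+1/(gr))/(Ny)$. For $(\alpha,\beta)\neq0$ and $\rho>0$,
$$\#\{\gamma\in\Gamma_\Sigma:|x_\gamma\alpha+\beta|\leq\rho(|\alpha|+|\beta|)\}\lesssim1+\rho N.$$
Moreover, if $\tilde z=(\tilde\phi,\tilde r)\in\Sigma$ and $\tilde y=c\tilde\phi+d$, then
\begin{equation}\label{E:Diff}
\phi_\gamma(\tilde z)-\phi_\gamma(z)=\frac{gr}{\tilde y}\Big(x_\gamma N(\tilde\phi-\phi)-\frac{\tilde r-r}r\Big).
\end{equation}
\end{Lem}
\begin{proof}
We have $x_\gamma\asymp1$ and $1/(Nx_\gamma)=\phi+d/c+O(1/(KN^2))$. So the numbers $x_\gamma$ are $\gtrsim1/N$ apart, which gives the count. The identity follows from (\ref{E:Map}).
\end{proof}

\subsection{The geodesic determined by a path}
\begin{Prop}\label{P:Path}
Fix a node of level $n_0$. The arcs of its descendants of level $n$ are disjoint and have length $e^{-(2+o(1))S_n}$, uniformly. Along an infinite path $(w_n,v_n)$ of successive children, the arcs shrink to a direction $\theta\in\NE(R)$.
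\end{Prop}
\begin{proof}
In this proof constants may depend on $X$ and on the initial node. All the vectors $v_n,w_n$ lie in the cone spanned by $v_{n_0}$ and $w_{n_0}$, on which length is comparable to a linear functional. So (\ref{E:Child}) gives
$$|v_{n+1}|\asymp|w_{n+1}|\asymp N_nK_n|w_n|,\qquad\log|w_n|=(1+o(1))S_n.$$
The arc $I(w_n,v_n)$ has length $\asymp1/(K_n|w_n|^2)$. Together with Lemma~\ref{L:Kids} this proves the first statement. Since $v_{n+1}\times w_n=1/r_{n+1}$ is summable, $\theta$ is nonergodic by Lemma~\ref{L:SumX}.

The vector $\theta$ is a nonnegative combination of $v_{n+1}$ and $w_{n+1}$, with coefficients of sum $\asymp1/|w_{n+1}|$. Hence
\begin{equation}\label{I:Hor}
|w_n\times\theta|\asymp\frac1{K_n|w_{n+1}|},\qquad|v_n\times\theta|\asymp\frac1{K_n|w_n|}.
\end{equation}
The second estimate shows that $\theta$ has irrational slope.

We claim that $|x||x\times\theta|\gtrsim1/K_n$ if $x\in Z$, $|v_n|\leq|x|<|v_{n+1}|$ and $n$ is large. By (\ref{I:Hor}) we may assume $x\neq\pm v_n$, and we may also assume $|x||x\times\theta|\leq1/2$. Consider the positive integers $q=|v_n\times x|$ and $q'=|v_{n+1}\times x|$. The inequality $|v\times x|\leq|v||x\times\theta|+|x||v\times\theta|$ gives
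$$q\lesssim\frac{|x|}{K_n|w_n|},\qquad q'\lesssim|v_{n+1}||x\times\theta|,$$
because in each case the omitted term is at most $1/2$. Thus $qq'\lesssim N_n|x||x\times\theta|$. On the other hand $q'\geq c\|qd/c\|$, where $(c,d)$ is the branch taken at level $n$. So $qq'\geq c/(A_0K_n)$, by (\ref{I:Zar}) if $q<c$ and trivially otherwise. The claim follows.

Let $t_n=\log(K_n|w_n|^2)$ and $t\in[t_n,t_{n+1}]$, with $n$ large. The vector $x$ realising $\ell_Z(t)$ has $|x|\leq2e^{t/2}<|v_{n+2}|$ and $|x\cdot\theta|\geq|x|/2$, and $|x|\to\infty$ as $t\to\infty$. By the claim, $\ell_Z(t)^2\gtrsim1/K_n$. By (\ref{I:Hor}),
$$\frac1{K_n^2N_n}\lesssim|g_tw_n|^2\lesssim\frac{e^{t_n-t}+e^{t-t_{n+1}}}{K_n}.$$
Except within a bounded distance of $t_n$ and $t_{n+1}$, we therefore have $|g_tw_n|<\ell_Z(t)/2$, and hence $\ell_W(t)=|g_tw_n|$. Since $\log\ell_W$ is Lipschitz, $\log^+(1/\ell_W)\lesssim L_n$ on the whole interval. Proposition~\ref{P:Dist} now gives $e^{\tau(t)}\lesssim K_n=o(e^{R(S_n)})$. As $t\geq t_n\geq S_n$, we conclude that $\tau(t)\leq R(t)$ for large $t$.
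\end{proof}

\section{Distribution of descendants}\label{S:Equi}
Consider the random walk that moves from a good node to a uniformly chosen child, and stops at a bad node. Each step has probability at most $10/N$. Call a node \textit{generic} if
$$\|qp\|\geq N^{-100}\quad\text{for }1\leq q\leq N^{15}.$$
This section is devoted to the following statement, which will keep the tree alive in \S\ref{S:NE}.

\begin{Prop}\label{P:Equi}
There is an absolute constant $k_*$ with the following property. The walk from a generic node of level $n$ reaches a bad node of level $n+k_*$ with probability $o(1)$, uniformly as $n\to\infty$.
\end{Prop}

Fix the generic starting node. Only boundedly many levels will be involved. Let $P$ be the largest power of $2^{100}$ not exceeding $N_n$, so that $N=P^{1+o(1)}$ at each of these levels. A \textit{scale} is a number $2^{-j}\in[P^{-200},1]$ with $j\in\bbZ$. A statement about some part of the walk holds \textit{typically} if the probability that the walk gets that far and the statement fails is $o(1)$.

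\subsection{Masses of balls and tubes}
At a given level let $\mu$ be the distribution of the state of the walk. It is a measure of mass at most $1$. On each box $\Sigma$ we use the metric
$$D(z,\tilde z)=N|\phi-\tilde\phi|+|r-\tilde r|/(2K),$$
for which $\Sigma$ has diameter less than $1$. By (\ref{E:Diff}), the functions $\phi_\gamma$ are $O(K)$-Lipschitz. For a scale $\rho$, divide both sides of $\Sigma$ into $1/\rho$ equal parts. The resulting \textit{$\rho$-cells} $C$ have diameter at most $\rho$, and their closed $\rho$-neighbourhoods $\hat C$ in $\Sigma$ have bounded overlap.

Let $z$ be the state of the walk, $\Sigma$ its box, and $\gamma$ the next branch taken. Put $\mu_\Sigma=\mu|_\Sigma/\mu(\Sigma)$, and define the random variables
\begin{align*}
m(\rho)&=\mu_\Sigma\{\tilde z:D(z,\tilde z)\leq\rho\},\\
m_\gamma(\lambda,\rho)&=\mu_\Sigma\{\tilde z:D(z,\tilde z)\leq\lambda,\ |\phi_\gamma(\tilde z)-\phi_\gamma(z)|\leq\rho\}\qquad(\rho\leq\lambda).
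\end{align*}

\begin{Lem}\label{L:Mass}
Typically, the following hold simultaneously for all scales for which they make sense.
\begin{enumerate}
\item[(a)] $\mu(\Sigma)\gtrapprox1/P$ and $m(\rho)\gtrapprox\rho^2$.
\item[(b)] $m_\gamma(\lambda,\rho)\lessapprox\max_{\rho\leq\kappa\leq\lambda}m(\kappa)(1/P+\rho/\kappa)$, where $\kappa$ runs over scales.
\item[(c)] $m_\gamma(1,\rho)\,m(\lambda)\lessapprox m_\gamma(1,\lambda)\,m_\gamma(\lambda,\rho)$ if $\rho<\lambda$.
\item[(d)] $m'(\rho)\lessapprox\max(P\rho,1)\,m_\gamma(\min(P\rho,1),\rho/P)$.
\end{enumerate}
\end{Lem}
\begin{proof}
There are $O(L^2)$ choices of scales, and $L^3\lessapprox1$. By Markov's inequality it is enough, for fixed scales, to bound the expectation of the relevant ratio by $P^{o(1)}$. We use repeatedly that, for $A\subset\Sigma$, the probability that $z\in A$ and a given branch is taken is at most $10\mu(A)/N$.

(a) The expectation of $1/\mu(\Sigma)$ is at most the number of boxes. That of $1/m(\rho)$ is at most the number of $\rho$-cells in a box.

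(b) Fix $z$. If $\kappa/2<D(z,\tilde z)\leq\kappa$, Lemma~\ref{L:Trans} shows that $|\phi_\gamma(\tilde z)-\phi_\gamma(z)|\leq\rho$ has probability $O(1/N+\rho/\kappa)$. So the conditional expectation of $m_\gamma(\lambda,\rho)$ is $\lesssim\sum_{\rho\leq\kappa\leq\lambda}m(\kappa)(1/N+\rho/\kappa)$.

(c) Fix $\Sigma$ and $\gamma\in\Gamma_\Sigma$. Let $A$ and $B$ be the preimages under $\phi_\gamma$ of the dyadic intervals of lengths $\rho$ and $\lambda/2$ that contain $\phi_\gamma(z)$. Let $\hat A$ and $\hat B$ be the preimages of the concentric intervals three times as long. Let $C$ be the $\lambda$-cell of $z$. The ratio of the two sides of (c) is at most
$$\frac{\mu_\Sigma(\hat A)\,\mu_\Sigma(\hat C)}{\mu_\Sigma(\hat B)\,\mu_\Sigma(A\cap C)}.$$
Since $\sum_{A\subset B}\mu_\Sigma(\hat A)\leq3\mu_\Sigma(\hat B)$, the $\mu_\Sigma$-integral of this expression is at most $3\sum_{B\cap C\neq\emptyset}\mu_\Sigma(\hat C)$. Each $C$ meets $O(K)$ sets $B$, so the sum is $O(K)$. Now average over $\gamma$ and $\Sigma$.

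(d) Let $\lambda=\min(P\rho,1)$. For each $\gamma\in\Gamma_\Sigma$, partition $\Sigma$ into pieces $A$ by intersecting the $\lambda$-cells with the preimages under $\phi_\gamma$ of dyadic intervals of length $\rho/P$. Fix $\Sigma$ and a $\rho$-cell $C$ of the next level. We claim that there are $\lessapprox\max(P\rho,1)$ pairs $(\gamma,A)$ for which (\ref{E:Map}) sends some point of $A$ into $C$.

On $C$ the quantity $\phi'+gr'=a/c-1/(cy)$ is confined modulo $1$ to an arc of length $\lessapprox\rho$. So $a/c$ is confined to an arc of length $\lessapprox\rho+1/P$. By Lemma~\ref{L:Count}(b) this leaves $\lessapprox\max(P\rho,1)$ branches. For each of them, $y$ varies by $\lessapprox P\rho$ on the preimage of $C$. Since $r=r'y$, that preimage has diameter $\lessapprox\lambda$. On it, $\phi_\gamma$ takes values in $O(K)$ intervals of length $\lessapprox\rho/P$. So it meets $\lessapprox1$ pieces, and the claim follows.

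Now let $A$ and $C$ be the piece and the cell visited by the walk. By the claim, the expectation of $\mu'(\hat C)/\mu_\Sigma(A)$ is at most
$$\sum_{\Sigma,C}\ \sum_{(\gamma,A)}\frac{10}N\,\mu(\Sigma)\,\mu'(\hat C)\lessapprox\frac{\max(P\rho,1)}P.$$
We have $\mu_\Sigma(A)\leq m_\gamma(\lambda,\rho/P)$, and typically $m'(\rho)\lessapprox P\mu'(\hat C)$ by (a) at the next level. This proves (d).
\end{proof}

\subsection{Growth of dimension}
We pass to exponents, which will always be such that the corresponding negative power of $P$ is a scale. Put
$$H(\sigma)=-\log_Pm(P^{-\sigma}),\qquad G(\alpha,\beta)=-\log_Pm_\gamma(P^{-\alpha},P^{-\beta}).$$
These functions are nonnegative and nondecreasing in each variable. Inequalities between them are understood up to an additive error $o(1)$. Lemma~\ref{L:Mass} says that typically $H(\sigma)\leq2\sigma$ and
\begin{align}
G(\alpha,\beta)&\geq\min_{\alpha\leq\kappa\leq\beta}\big(H(\kappa)+\min(1,\beta-\kappa)\big),\label{I:Proj}\\
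G(0,\beta)&\geq G(0,\alpha)+G(\alpha,\beta)-H(\alpha),\label{I:Sub}\\
H'(\sigma)&\geq\min(\sigma-1,0)+G(\max(\sigma-1,0),\sigma+1).\label{I:Next}
\end{align}
Genericity is used only in the following lemma.

\begin{Lem}\label{L:Closing}
Typically $H(110)\geq2$ at level $n+7$.
\end{Lem}
\begin{proof}
Let $v,u,p$ belong to the starting node. The vector $p$ of a descendant of level $n+7$ is congruent modulo $\bbZ^2$ to $Mp$, where $M\in SL_2(\bbZ)$ is a product of seven matrices with entries $O(KN)$. So $M$ has entries $\lessapprox P^7$. Let its rows be $e_1$ and $e_2=(c,d)$. The primitive vector of the descendant is $dv+cu$. Taking cross products with $v$ in the successive relations (\ref{E:Child}) gives $c\geq P^7$. The row $e_2$ determines the descendant, because distinct descendants have disjoint arcs.

Consider the vectors $k\in\bbZ^2$ with $|k|\leq P^{7.1}$ and $\|k\cdot p\|\leq P^{-110}$. If two of them were independent, the absolute value $q\leq P^{14.2}$ of their determinant would satisfy $\|qp\|\lesssim P^{-102.9}$, contrary to genericity. So they are all multiples of one primitive vector $k_0$.

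We have $|e_2\times k_0|\geq cP^{-3}\geq P^4$ unless $\vartheta=-d/c$ lies in a fixed interval of length $2P^{-3}$. By Lemma~\ref{L:Kids}, that interval meets the arc of at most one child of the starting node. So typically $|e_2\times k_0|\geq P^4$.

Suppose another descendant has its state in the same box, within distance $P^{-110}$. The rows of its matrix are then $e_1+ik_0$ and $e_2+jk_0$, with $i,j\in\bbZ$ and $|j|\lessapprox P^7$. Comparing determinants gives $j(e_1\times k_0)=i(e_2\times k_0)$. The two cross products are coprime, so $e_2\times k_0$ divides $j$. Typically there are thus $\lessapprox P^3$ such descendants, each of probability $\lessapprox P^{-7}$. By Lemma~\ref{L:Mass}(a), $m(P^{-110})\lessapprox P^{-3}$.
\end{proof}

Fix $\eta=10^{-4}$ and $s=10^{-2}$. We first raise the dimension almost to $1$, and then beyond $1$.

\begin{Lem}\label{L:One}
There is an absolute constant $k_1$ such that typically $H(\sigma)\geq\sigma-4\eta$ for $0\leq\sigma\leq2$ at level $n+k_1$.
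\end{Lem}
\begin{proof}
Consider the statement
\begin{equation}\label{I:Ind}
H(\sigma)\geq\min(2,(1-\eta)\sigma-\delta)\quad\text{for }0\leq\sigma\leq200.
\end{equation}
By Lemma~\ref{L:Closing} it holds typically at level $n+7$ with $\delta=110$. Assuming it for some $\delta\leq110$, we deduce it for $H'$ with $\delta'=\max(\delta-\eta,2\eta)$. By monotonicity we need only consider $\sigma\leq120$.

If $\sigma\geq1$ then $H'(\sigma)\geq G(\sigma-1,\sigma+1)$ by (\ref{I:Next}). The function $(1-\eta)\kappa+\min(1,\sigma+1-\kappa)$ is concave in $\kappa$, and is at least $(1-\eta)\sigma+\eta$ at $\kappa=\sigma\pm1$. So (\ref{I:Proj}) gives the required bound. If $2\eta\leq\sigma\leq1$, the same two inequalities give
$$H'(\sigma)\geq\sigma-1+\min\big(1,(1-\eta)(\sigma+1)-\delta\big)\geq(1-\eta)\sigma-\delta'.$$
If $\sigma\leq2\eta$ the bound follows from $H'\geq0$. After $110/\eta$ steps we have (\ref{I:Ind}) with $\delta=2\eta$, which proves the lemma.
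\end{proof}

\begin{Lem}\label{L:Beyond}
At level $n+k_1+1$, typically
\begin{equation}\label{I:Frost}
m(\rho)\leq\rho P^{-s/2}\quad\text{for all scales }P^{-1}\leq\rho\leq P^{-3s}.
\end{equation}
\end{Lem}
\begin{proof}
At level $n+k_1$ put $f(\sigma)=H(\sigma)-\sigma$, so that $f\geq-4\eta$ on $[0,2]$. Let $\alpha\leq1$ and $\alpha<\beta\leq\alpha+1$. By (\ref{I:Proj}), $G(0,\alpha)\geq\alpha-4\eta$ and $G(\alpha,\beta)\geq\beta+\min_{[\alpha,\beta]}f$. So (\ref{I:Sub}) gives
\begin{equation}\label{I:Two}
G(0,\beta)\geq\beta-4\eta+\min_{[\alpha,\beta]}f-f(\alpha).
\end{equation}
Let $\kappa$ minimise $f$ on $[s,1+s]$. There are three cases. If $\kappa\leq1$, apply (\ref{I:Two}) to $(\alpha,\beta)=(\kappa,1+s)$. If $f(\kappa)\geq s$, apply it to $(s,1+s)$ and use $f(s)\leq s$. Otherwise $\kappa>1$ and $f(\kappa)<s$, so $f(1)\leq2s$ by monotonicity of $H$, and we apply it to $(1,1+3s)$. In every case we obtain $G(0,1+3s)\geq1+s-8\eta$.

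For $3s\leq\sigma\leq1$, (\ref{I:Next}) now gives $H'(\sigma)\geq\sigma+s-8\eta$. Since $s-8\eta>s/2$, the lemma follows.
\end{proof}

\subsection{A mean square estimate}
Let $\Sigma$ be a box containing a good state, and give it Lebesgue measure normalised to have mass $1$. For a function $\chi$ on $\bbR/\bbZ$ put
$$\cA\chi(z)=\frac1N\sum_{\gamma\in\Gamma_\Sigma}\chi(\phi_\gamma(z)),\qquad z\in\Sigma.$$

\begin{Lem}\label{L:L2}
Suppose $\chi$ is real, $|\chi|\leq1$, and the integral of $\chi$ over every interval of $\bbR$ is $O(\lambda)$. Then $\int_\Sigma|\cA\chi|^2\lessapprox\lambda+1/N$.
\end{Lem}
\begin{proof}
The diagonal terms contribute $O(1/N)$. Let $(c,d)\neq(\tilde c,\tilde d)$ be two branches, and put $\tilde y=\tilde c\phi+\tilde d$ and $\delta=d/c-\tilde d/\tilde c$. Use the coordinates $\phi$ and $Y=(gr+1/c)/y\asymp K$, in which $d\phi\,dr=(y/g)\,d\phi\,dY$. Then $\phi_\gamma$ depends only on $Y$, while
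$$\phi_{\tilde\gamma}=\frac{\tilde a-cY}{\tilde c}-\frac\Delta{\tilde y},\qquad\Delta=cY\delta+\frac1{\tilde c}-\frac1c.$$
Since $|\delta|\geq1/(4N^2)$, we have $|\Delta|\asymp KN|\delta|$. For fixed $Y$ the variable $\phi$ runs over an interval. Changing this variable to $\phi_{\tilde\gamma}$ turns the weight $y$ into $y\tilde y^2/(\tilde c|\Delta|)$, which is monotone. By the second mean value theorem,
$$\Big|\int\chi(\phi_{\tilde\gamma})\,y\,d\phi\Big|\lesssim\frac\lambda{N|\Delta|}.$$
Integrate over $Y$ and divide by the area of $\Sigma$, which is $\asymp K/N$. This gives $|\int_\Sigma\chi(\phi_\gamma)\chi(\phi_{\tilde\gamma})|\lesssim\lambda/(N|\delta|)$. For fixed $\gamma$ we have $\sum_{\tilde\gamma}1/|\delta|\lesssim N^2\log N$. So the off-diagonal terms contribute $O(\lambda\log N)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Equi}]
Let $k_*=k_1+2$. Fix a box $\Sigma$ of level $n+k_1+1$ that has positive mass and contains a good state. Let $\nu$ be the restriction of $\mu_\Sigma$ to the states satisfying (\ref{I:Frost}). Put
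$$\psi=\max\big(0,1-K'N'\dist(\cdot,E')\big).$$
Then $\psi=1$ on the bad set $E'$, $\int\psi\lesssim L'/K'=o(1)$, and $\psi$ has Lipschitz constant $\lessapprox P$. By Lemma~\ref{L:Beyond} it suffices to show that $\int\cA\psi\,d\nu=o(1)$, uniformly in $\Sigma$.

Let $\psi_\lambda(x)$ be the mean of $\psi$ over $[x,x+\lambda]$, and let $\chi_\lambda=\psi_{\lambda/2}-\psi_\lambda$. Put $\lambda_0=P^{-3s}$ and $\eps=s/12$. Summing over the scales $P^{-1-\eps}\leq\lambda\leq\lambda_0$, we have uniformly
$$\psi=\psi_{\lambda_0}+\sum_\lambda\chi_\lambda+o(1).$$
The variation of $\psi_{\lambda_0}$ is at most $P^{3s}$, and $3s<1/12$. So $\cA\psi_{\lambda_0}=o(1)$ by Lemma~\ref{L:Count}(c).

Each $\chi_\lambda$ satisfies the hypotheses of Lemma~\ref{L:L2}, so $\int_\Sigma|\cA\chi_\lambda|^2\lessapprox\lambda P^\eps$. Also $\cA\chi_\lambda$ has Lipschitz constant $\lessapprox1/\lambda$. Choose a scale $\rho\asymp\lambda P^{-\eps}$ and spread $\nu$ uniformly over each $\rho$-cell. This changes $\int\cA\chi_\lambda\,d\nu$ by $\lessapprox P^{-\eps}$. By (\ref{I:Frost}), a $\rho$-cell has $\nu$-mass at most $\max(\rho,1/P)P^{-s/2}\leq\lambda P^{\eps-s/2}$. The new measure therefore has mass at most $1$ and density $\lesssim\lambda^{-1}P^{3\eps-s/2}$. By the Cauchy--Schwarz inequality,
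$$\Big|\int\cA\chi_\lambda\,d\nu\Big|\lessapprox P^{-\eps}+P^{2\eps-s/4}=2P^{-\eps}.$$
There are $O(L)$ scales $\lambda$, so the sum of these terms is $o(1)$.
\end{proof}

\section{Nonergodic directions and logarithmic growth}\label{S:NE}
To finish the proof of Theorem~\ref{Thm1} we need a supply of generic nodes and a suitable root. Attach to a node the norm $\langle x\rangle=Nr|w\times x|+|v\times x|$ on $\bbR^2$, and for $q\geq1$ put
$$f_q=\max\{\langle x\rangle^{-1/2}:x\in q\xi+\bbZ^2\}.$$
As $x$ runs over $q\xi+\bbZ^2$, the vector $(e_1,e_2)=(u\times x,v\times x)$ runs over $qp+\bbZ^2$, and $\langle x\rangle=N|e_1-\phi e_2|+|e_2|$. Hence
\begin{equation}\label{I:fq}
(3N\|qp\|)^{-1/2}\leq f_q\leq2\|qp\|^{-1/2}.
\end{equation}

\begin{Lem}\label{L:Marg}
The mean of $f_q$ over the children of a good node is at most $\frac12N^{-1/3}f_q+\frac14N$.
\end{Lem}
\begin{proof}
For $x\neq0$ put $\alpha=r\,w\times x$ and $\beta=v\times x$. By (\ref{E:Child}),
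$$\beta'=y\beta+c\alpha,\qquad\alpha'=(\alpha+gr\beta')/y=gr(x_\gamma N\alpha+\beta).$$
Solving for $\alpha$ and $\beta$ shows that $\langle x\rangle'\gtrapprox\langle x\rangle/N$ for every child. By Lemma~\ref{L:Trans}, the proportion of children with $\langle x\rangle'\leq\rho N\langle x\rangle$ is $O(\rho+1/N)$. Summing over dyadic $\rho\in[1/N,1]$, we find that the mean of $(\langle x\rangle')^{-1/2}$ is $\lessapprox N^{-1/2}\langle x\rangle^{-1/2}$. Apply this to a vector realising $f_q$. Nonzero integer vectors have norm at least $1$. So every other $x\in q\xi+\bbZ^2$ has $\langle x\rangle\geq1/2$, and hence $\langle x\rangle'\gtrapprox1/N$. The mean of $f_q$ is therefore $\lessapprox N^{-1/2}f_q+N^{1/2}$.
\end{proof}

\begin{Lem}\label{L:Root}
Let $n_0$ be large and $N=N_{n_0}$. For every $Q$ there is a node of level $n_0$ such that
\begin{enumerate}
\item[(a)] for $0\leq k<k_*$, the walk from it reaches a bad node of level $n_0+k$ with probability less than $2^{-k_*-2}$,
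\item[(b)] $\|qp\|>q^{-4}N^{-2}$ for $1\leq q\leq Q$, and
\item[(c)] $\|qp\|\geq q^{-4}N^{-2}\|q\xi\|$ for all $q\geq1$.
\end{enumerate}
\end{Lem}
\begin{proof}
Measure sets of states by their area in the coordinate $p$. The whole state space has area $\asymp K^{-2}$, and the maps (\ref{E:Map}) preserve area. A state has $O(N)$ preimages at the previous level, counted with multiplicity. Indeed, for each $c$ the relation $a/c=\phi'+gr'+O(1/c)$ leaves $O(1)$ choices of $a$ modulo $c$.

Let $\Phi_k(z)$ be $\prod_{j<k}(10/N_{n_0+j})$ times the number of sequences of $k$ branches that lead from $z$, through the successive state spaces, to the closure of the bad set of level $n_0+k$. This function is upper semicontinuous and bounds the probability in (a). By the count of preimages its mean is $O(L/K)=o(1)$. Also, (b) fails on a closed set of area $O(N^{-4})$. So there is an open set $U$ of vectors $p$, of area $\gtrsim K^{-2}$, such that any node with $p\in U$ satisfies (a) and (b).

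By (\ref{WEAK}), one coordinate of $\xi$ is irrational. Let $(v,u)$ be the standard basis or its rotation by $\pi/2$, chosen so that $(\alpha,\beta)=(u\times\xi,v\times\xi)$ has $\beta$ irrational. Consider the points
$$p_{ij}=\big(\alpha+i\beta,\ \beta+j(\alpha+i\beta)\big),\qquad0\leq i<i_0,\quad0\leq j<j_0,$$
of the orbit $SL_2(\bbZ)(\alpha,\beta)$. A point of $U$ congruent to $p_{ij}$ modulo $g\bbZ^2$ is the vector $p$ of a node. The $p_{ij}$ equidistribute in $\bbR^2/g\bbZ^2$ as $j_0\to\infty$ and then $i_0\to\infty$. For suitable $i_0,j_0$, a proportion $\gtrsim K^{-2}$ of them therefore fall in $U$.

For any $e\in\bbR^2$ and $0<\eps<1/10$, the proportion of $0\leq i<i_0$ with $\|(e_1+ie_2,e_2)\|<\eps\|e\|$ is $O(\eps)$. Indeed, there are no such $i$ unless $0<\|e_2\|<\eps\|e\|$. In that case each run of such $i$ has length $O(\eps\|e\|/\|e_2\|)$, and is preceded by a run of $\gtrsim\|e\|/\|e_2\|$ other values. Apply this in $i$ and then in $j$, with $\eps=q^{-2}N^{-1}$, and sum over $q$. We find that (c) fails for a proportion $O(1/N)=o(K^{-2})$ of the points $p_{ij}$. The lemma follows.
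\end{proof}

Fix a large $n_0$ and put $Q=\max\{N_n^{15}:S_n\leq2S_{n_0}\}$. Take a node given by Lemma~\ref{L:Root} as the root. We show that the tree survives even if many nodes are removed.

\begin{Prop}\label{P:Survive}
Suppose that at each level $n\geq n_0$ at most $\frac14\prod_{n_0\leq k<n}(N_k/20)$ nodes are forbidden. Then some infinite path from the root avoids all forbidden nodes.
\end{Prop}
\begin{proof}
We define probability measures $\nu_n$ on nodes of level $n$. Let $\nu_{n_0}$ be the unit mass at the root. To obtain $\nu_{n+1}$, condition $\nu_n$ on the nodes that are good and not forbidden, and take one step of the walk. We show by induction that these nodes always have mass at least $1/2$. K\"onig's lemma then gives the path.

Assume this for all levels below $l$. Each conditioning so far has multiplied masses by at most $2$. So every node has $\nu_l$-mass at most $\prod_{n_0\leq k<l}(20/N_k)$, and the forbidden nodes have mass at most $1/4$. It remains to show the same for the bad nodes. For $l<n_0+k_*$ this follows from Lemma~\ref{L:Root}(a).

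Let $l=n+k_*$ with $n\geq n_0$, and let $q\leq N_n^{15}$. For $k<l$, Lemma~\ref{L:Marg} gives $\int f_q\,d\nu_{k+1}\leq N_k^{-1/3}\int f_q\,d\nu_k+N_k/2$. Hence
$$\int f_q\,d\nu_n\leq e^{-(S_n-S_{n_0})/3}f_q(\text{root})+N_n.$$
The first term on the right is at most $2q^2N_{n_0}$. If $S_n\leq2S_{n_0}$, this follows from (\ref{I:fq}) and Lemma~\ref{L:Root}(b). Otherwise it follows from Lemma~\ref{L:Root}(c), since $\|q\xi\|\geq e^{-S_n/3}$ by Lemma~\ref{L:Par}(iii). Thus $\int f_q\,d\nu_n\leq3N_n^{31}$.

By (\ref{I:fq}), a node that is not generic has $f_q\geq N_n^{49}$ for some $q\leq N_n^{15}$. Such nodes therefore have $\nu_n$-mass at most $3N_n^{-3}$. By Proposition~\ref{P:Equi}, the bad nodes have $\nu_l$-mass at most $2^{k_*}(3N_n^{-3}+o(1))$. This is less than $1/4$ because $n_0$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1}]
The divergent case is Proposition~\ref{P:Empty}. The set of all nonergodic directions has dimension at most $1/2$ by \cite{Ma92}. Suppose that (\ref{TEST}) converges and $\NE(R)$ has dimension less than some $\sigma<1/2$. Then $\NE(R)$ is covered by arcs $U_i$, of arbitrarily small positive lengths, with $\sum|U_i|^\sigma\leq1$.

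Assign to $U_i$ the level $n$ for which $e^{-2S_{n+1}}<|U_i|\leq e^{-2S_n}$. Forbid every descendant of the root at that level whose arc meets $U_i$. At most $e^{2\sigma S_{n+1}}$ of the $U_i$ have level $n$, and by Proposition~\ref{P:Path} each forbids $e^{o(S_n)}$ nodes. On the other hand $\prod_{n_0\leq k<n}(N_k/20)=e^{(1+o(1))S_n}$. If the $U_i$ are small enough, only large levels occur, so Proposition~\ref{P:Survive} applies. The resulting path defines a direction that lies in $\NE(R)$, by Proposition~\ref{P:Path}, but in none of the $U_i$. This is a contradiction.
\end{proof}

\section{Extremely well approximable slits}\label{S:Liou}
We now prove Theorem~\ref{Thm2}. If (\ref{WEAK}) fails, there is a constant $A$ such that $h(2T)\leq A\log T$ for an unbounded set of integers $T$. Only such $T$ will be considered. Put $B=A+C+1$ and $\eps=T^{-1/4}$. Implied constants may depend on $B$.

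Call a time interval \textit{thin} if $\ell\leq\eps$ on it. Let $Y_T$ be the set of directions with the following two properties: $\ell\geq T^{-B}$ on $[0,T]$; and $[0,T]$ can be cut at integers into at most $T^{2/3}$ intervals, each thin or of length $1$. Every $\theta\in\NE(C\log t)$ lies in $Y_T$ for all large $T$. The first property follows from Proposition~\ref{P:Dist} and Lemma~\ref{L:Liou}. The second follows from (\ref{I:Tr}), since a unit interval that is not thin contributes $\gtrsim T^{-1/2}$ to $\int\ell^2$.

\begin{Lem}\label{L:Cover}
There is $\sigma\in(0,1/2)$ with the following property. Let $T$ be large, $[t',t'']\subset[0,T]$, and let $I$ be an arc of length $e^{-t'}$. The directions in $I\cap Y_T$ for which $[t',t'']$ is thin can be covered by $T^{O(1)}e^{\sigma(t''-t')}$ arcs of length $e^{-t''}$.
\end{Lem}
\begin{proof}
We may assume that $t''-t'$ exceeds a large multiple of $\log T$. Let $\theta$ be such a direction and $x\in W\cup Z$. By (\ref{I:Mid}), the times $t\in[0,T]$ with $|g_tx|\leq1$ form an interval of length $O(\log T)$. At its left endpoint either $t=0$, or $|g_tx|=1$ and the component along $\theta$ dominates. So for all $t$ in this interval
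\begin{equation}\label{I:Size}
T^{-O(1)}e^{t/2}\leq|x|\leq e^{t/2},\qquad|x\times\theta|/|x|\leq T^{O(1)}e^{-t}.
\end{equation}

The set $\{\ell_Z\leq2\eps\}$ meets $[t',t'']$ in closed intervals, on each of which $\ell_Z$ is realised by a single pair $\pm v$. On each complementary gap there is exactly one $w\in W$ with $|g_tw|\leq\eps$. All these intervals and gaps have length $O(\log T)$. List in order the vectors $w$ of the interior gaps, omitting consecutive repetitions. By (\ref{I:Size}), the last vector confines $\theta$ to $T^{O(1)}$ arcs of length $e^{-t''}$, and its length is at most $T^{O(1)}e^{(t''-t')/2}$ times that of the first. There are $T^{O(1)}$ possibilities for the first vector. Indeed, fix $\theta_0\in I\cap Y_T$. The first vector has $|g_{t'}^{\theta_0}w|\leq T^{O(1)}$, and the set $g_{t'}^{\theta_0}W$ is $T^{-B}$-separated.

Let $w$ belong to the gap $(t_1,t_2)$ and $w'\neq w$ to the next gap. Let $v_-,v\in Z$ have length $2\eps$ at times $t_1,t_2$ respectively. Then
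$$1\leq|v_-\times v|\leq4\eps^2e^{(t_2-t_1)/2},\qquad|w|\leq\eps e^{t_1/2},\qquad|v|\geq\sqrt2\,\eps e^{t_2/2}.$$
Both $|w\times v|$ and $|w'\times v|$ are at most $2\eps^2$, so the integer $(w'-w)\times v$ vanishes. Thus $w'=w+kv$ for an integer $k\neq0$, and
\begin{equation}\label{I:Succ}
|w\times v|\leq2\eps^2,\qquad|w|\leq3\eps^2|v|,\qquad|w'|\leq T^{O(1)}|w|.
\end{equation}

A symmetric convex set contains $O(1+\text{area})$ primitive vectors, since consecutive ones span disjoint triangles of area at least $1/2$. So for given $w$ there are $O(\eps^2V/|w|)$ vectors $v$ as in (\ref{I:Succ}) with $V\leq|v|<2V$. Also $|w'|\asymp|kv|$. Summing over $k$ and over dyadic $V$, we obtain
$$\sum_{w'}\Big(\frac{|w|}{|w'|}\Big)^{2\sigma}\leq T^{O(1-2\sigma)}\sum_{w'}\frac{|w|}{|w'|}\lesssim T^{O(1-2\sigma)}\eps^2(\log T)^2,$$
where $w'$ runs over all vectors allowed by (\ref{I:Succ}). For $\sigma<1/2$ close enough to $1/2$ and $T$ large, this is less than $1/2$. By iteration, the sum of $(|w_{\rm first}|/|w_{\rm last}|)^{2\sigma}$ over all lists with a given first vector is at most $2$. So there are at most $T^{O(1)}e^{\sigma(t''-t')}$ possibilities for the last vector.
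\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm2}]
There are $T^{O(T^{2/3})}=e^{o(T)}$ ways to cut $[0,T]$ as in the definition of $Y_T$. For each of them, go through the intervals in order, using Lemma~\ref{L:Cover} on the thin ones and the trivial subdivision on those of length $1$. This covers $Y_T$ by $e^{(\sigma+o(1))T}$ arcs of length $e^{-T}$. Hence each set $\bigcap_{T\geq T_0}Y_T$ has Hausdorff dimension at most $\sigma$. The set $\NE(C\log t)$ is contained in a countable union of these sets, so its dimension is at most $\sigma<1/2$.
\end{proof}

\begin{thebibliography}{BFLM}
\bibitem[BV]{BV} D.~Badziahin and S.~Velani, \emph{Multiplicatively badly approximable numbers and generalised Cantor sets}, Adv. Math. 228 (2011).
\bibitem[BH]{BH} T.~B\'enard and W.~He, \emph{Multislicing and effective equidistribution for random walks on some homogeneous spaces}, preprint (2024).
\bibitem[BFLM]{BFLM} J.~Bourgain, A.~Furman, E.~Lindenstrauss and S.~Mozes, \emph{Stationary measures and equidistribution for orbits of nonabelian semigroups on the torus}, J. Amer. Math. Soc. 24 (2011).
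\bibitem[CT]{CT} J.~Chaika and R.~Trevi\~no, \emph{Logarithmic laws and unique ergodicity}, J. Mod. Dyn. 11 (2017); arXiv:1603.00076.
\bibitem[Ch1]{Ch1} Y.~Cheung, \emph{Hausdorff dimension of the set of nonergodic directions}, with an appendix by M.~Boshernitzan, Ann. of Math. 158 (2003), 661--678.
\bibitem[Ch2]{Ch2} Y.~Cheung, \emph{Slowly divergent geodesics in moduli space}, Conform. Geom. Dyn. 8 (2004), 167--189.
\bibitem[CE]{CE} Y.~Cheung and A.~Eskin, \emph{Slow divergence and unique ergodicity}, arXiv:0711.0240.
\bibitem[CHM]{CHM} Y.~Cheung, P.~Hubert and H.~Masur, \emph{Dichotomy for the Hausdorff dimension of the set of nonergodic directions}, Invent. Math. 183 (2011).
\bibitem[EM]{EM} A.~Eskin and G.~Margulis, \emph{Recurrence properties of random walks on finite volume homogeneous manifolds}, in Random Walks and Geometry, de Gruyter, 2004.
\bibitem[IK]{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.
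\bibitem[LM]{LM} E.~Lindenstrauss and A.~Mohammadi, \emph{Polynomial effective density in quotients of $\mathbb H^3$ and $\mathbb H^2\times\mathbb H^2$}, arXiv:2112.14562.
\bibitem[Ma92]{Ma92} H.~Masur, \emph{Hausdorff dimension of the set of nonergodic foliations of a quadratic differential}, Duke Math. J. 66 (1992), 387--442.
\bibitem[Ma93]{Ma93} H.~Masur, \emph{Logarithmic law for geodesics in moduli space}, Contemp. Math. 150 (1993).
\bibitem[MS]{MS} H.~Masur and J.~Smillie, \emph{Hausdorff dimension of sets of nonergodic measured foliations}, Ann. of Math. 134 (1991).
\bibitem[Tr]{Tr} R.~Trevi\~no, \emph{On the ergodicity of flat surfaces of finite area}, Geom. Funct. Anal. 24 (2014); arXiv:1211.1313.
\bibitem[We1]{We1} Y.~Wei, \emph{Dichotomy for the Hausdorff dimension of nonergodic directions on translation surfaces}, arXiv:2507.15870.
\bibitem[We2]{We2} Y.~Wei, \emph{Nonergodic directions and arbitrarily slow divergence for typical surfaces in $\mathcal H_1(1,1)$}, arXiv:2612.03787.
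\end{thebibliography}
\end{document}
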